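# The sharp Hausdorff measure condition for all projections and all smooth images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres and Solomyak proved that if $\int_0^1\varphi(r)r^{-2}dr=\infty$, then some planar set of positive $\mathcal H^\varphi$ measure has almost every projection of length zero. We show that, under the same condition, one compact set has *every* projection, and every smooth image in $\mathbb R$, of length zero. We prove this in all dimensions, with the optimal rate of decay uniformly in the direction. We also find the sharp condition when projections are measured by a second gauge. This closes a gap left by Beresnevich, Falconer, Velani and Zafeiropoulos. When $\varphi(r)/r$ is monotone, it also gives explicit deterministic examples.

## 1. Introduction

Fix integers $1\le m<d$. A *gauge* is a nondecreasing function $\varphi:(0,\infty)\to(0,\infty)$ with $\varphi(0+)=0$. As in [PS], we always assume that $\varphi(r)/r^d$ is nonincreasing, and we normalize $\varphi(1)=1$. Put
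$$I(\delta)=\int_\delta^1\frac{\varphi(r)}{r^{m+1}}\,dr .$$
We write $P_V$ for the orthogonal projection onto an $m$-dimensional subspace $V\subset\mathbb R^d$, and $dV$ for the invariant probability measure on these subspaces. For a set $E$ in $\mathbb R^m$ or in $V$, its Lebesgue measure is $|E|$ and its closed $\delta$-neighbourhood is $E^\delta$.

### Previous results

If $I(0)<\infty$, every Borel set $E$ with $\mathcal H^\varphi(E)>0$ has $|P_VE|>0$ for almost every $V$; see [Ca, Theorem IV.1] and [M2, Corollary 9.8]. Peres and Solomyak [PS] proved the converse: if $I(0)=\infty$, some such $E$ has $|P_VE|=0$ for **almost every** $V$. They obtain $E$ by deleting part of a random Cantor set $K$. They leave open whether $K$ itself works, and note that deterministic constructions had given less sharp results. The strongest related results I know are the following.

* **Every direction.** Joyce and Mörters [JM] obtained null projections in every direction in the plane for a particular gauge, which satisfies $\int_0^1(\varphi(r)/r)^\alpha\,dr/r<\infty$ for all $\alpha>1$. For $\varphi(r)=r^m$ and each $\alpha<1$, Jia, Mangiapanello, Marshall and Risner [JMMR] constructed a self-similar set $E$ with $\sup_V|(P_VE)^\delta|\lesssim(\log 1/\delta)^{-\alpha}$.
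* **Sharp rates on average.** In the plane, Chang, Shmerkin and Suomala [CSS] proved that $\int|(P_VE)^\delta|\,dV\asymp1/\log(1/\delta)$ almost surely for a class of random one-dimensional sets. Chang, Dąbrowski and Del Nin [CDD] obtained the sharp averaged rate for non-homogeneous random disc constructions.
* **Two gauges.** Let $0<\beta<1$ and $\psi(r)=r^\beta\log^\tau(1/r)$. Beresnevich, Falconer, Velani and Zafeiropoulos [BFVZ] proved that, for $\tau>1$, almost all projections of a planar Borel set with $\mathcal H^\beta(E)>0$ have infinite $\mathcal H^\psi$ measure. The appendix to their paper gives counterexamples for $\tau\le\beta$. They call the remaining range a "gap of uncertainty".

### New results

We use the unmodified random set of [PS], in $\mathbb R^d$. Let $N_k$ be the largest power of $2^d$ not exceeding $1/\varphi(2^{-k})$. Then
$$N_0=1,\qquad N_{k+1}/N_k\in\{1,2^d\}.\tag{1}$$
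Starting from $\mathcal K_0=\{[0,1]^d\}$, define families $\mathcal K_k$ of $N_k$ closed dyadic cubes of side $2^{-k}$ as follows.

* If $N_{k+1}=2^dN_k$, keep all children of each cube. We call step $k$ *deterministic*.
* If $N_{k+1}=N_k$, keep one child of each cube, chosen uniformly and independently. We call step $k$ *random*.

Let $K=\bigcap_k\bigcup_{Q\in\mathcal K_k}Q$. Its natural measure satisfies $\mu(B(x,r))\asymp\varphi(r)$ for $x\in K$ and $r\le1$. Hence $0<\mathcal H^\varphi(K)<\infty$.

For $s>1$, write $s=j+\alpha$ with $j\in\mathbb N$ and $0<\alpha\le1$, and let $C^s=C^{j,\alpha}$. Let $[f]_s$ be the maximum of the suprema of the operator norms of $Df,\dots,D^jf$ and the $\alpha$-Hölder constant of $D^jf$. Let $\mathcal S(s,M)$ be the class of maps $f:[0,1]^d\to\mathbb R^m$ with $[f]_s\le M$ and $|Df(x)^Tv|\ge|v|/M$ for all $x,v$. After identifying $V$ with $\mathbb R^m$, every $P_V$ belongs to $\mathcal S(s,1)$.

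**Theorem A.** *Let $b\ge m$ be such that $\varphi(r)\gtrsim r^b$ on $(0,1]$. (The value $b=d$ is always allowed.)*

*(a) Suppose $I(0)=\infty$ and $s>b/m$. Almost surely, $|f(K\cap U)|=0$ for every open $U\subset\mathbb R^d$ and every locally $C^s$ map $f:U\to\mathbb R^m$. In particular, $|P_VK|=0$ for every $V$.*

*(b) Suppose $\varphi(r)\lesssim r^a$ on $(0,1]$ for some $a>0$, and let $s>b/a$ with $s>1$. Almost surely, for every $M\ge1$ there is a finite random $C$ such that*
$$\sup_{f\in\mathcal S(s,M)}|f(K)^\delta|\le\frac{C}{I(\delta)}\qquad(0<\delta\le\tfrac12).$$

Part (a) and the classical implication give the following strengthening of the main theorem of [PS].

**Corollary 1.** *The following are equivalent.*

1. *$I(0)<\infty$.*
2. *Every Borel set of positive $\mathcal H^\varphi$ measure has almost all projections of positive measure.*
3. *Every compact set of positive $\mathcal H^\varphi$ measure has at least one projection of positive measure.*
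4. *Every such compact set has at least one $C^\infty$ image in $\mathbb R^m$ of positive measure.*

For example, take $d=2$ and $\varphi(r)\asymp r/\log(1/r)$ near $0$. Then all $C^{1+\varepsilon}$ images of $K$ in $\mathbb R$ are null. So are its radial projections and pinned distance sets, from every point.

For $\varphi(r)=r^m$, part (b) gives an Ahlfors regular set with the uniform bound $C/\log(1/\delta)$. This is the endpoint exponent not reached in [JMMR], although our set is not self-similar.

The rate in (b) is optimal for every gauge, by Mattila's energy argument [M1]. Indeed, if $E$ is Borel and $\mathcal H^\varphi(E)>0$, Frostman's lemma gives a probability measure $\mu$ with compact support in $E$ and $\mu(B(x,r))\lesssim\varphi(r)$. Recall [M2, Lemma 3.11] that
$$\int\mathbf 1\{|P_Vx|\le\delta\}\,dV\lesssim(\delta/|x|)^m.\tag{2}$$
The function $g_V(y)=\mu\{x:|P_Vx-y|\le\delta\}$ therefore satisfies $\int g_V\asymp\delta^m$ and $\iint g_V^2\,dy\,dV\lesssim\delta^{2m}I(\delta)$ for $\delta\le\frac12$. Cauchy–Schwarz gives $\int|(P_VE)^\delta|\,dV\gtrsim1/I(\delta)$.

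Our second theorem replaces Lebesgue measure by a second Hausdorff measure.

**Theorem B.** *Suppose that $\varphi$ and $\psi$ are increasing homeomorphisms of $(0,\infty)$, and that $\psi(r)/r^m$ is nonincreasing. Consider the condition*
$$\int_0^1\left(\frac{\psi^{-1}(c\varphi(r))}{r}\right)^m\frac{dr}{r}<\infty\quad\text{for some }c>0.\tag{$*$}$$

*(a) If $(*)$ holds, every Borel set $E$ with $\mathcal H^\varphi(E)>0$ has $\mathcal H^\psi(P_VE)>0$ for almost every $V$.*

*(b) Suppose that $(*)$ fails, $\psi(r)/r$ is nonincreasing, and $\varphi(r)/r$ is monotone on $(0,1]$. Then there is an explicit deterministic compact set $E$ with $0<\mathcal H^\varphi(E)<\infty$ and $\mathcal H^\psi(P_VE)=0$ for every $V$.*

For $m=1$ and $\psi(r)=r$, condition $(*)$ is the Peres–Solomyak condition. Thus (b) gives deterministic examples for their theorem, in every direction, whenever $\varphi(r)/r$ is monotone.

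**Corollary 2.** *Let $0<\beta\le1$, $\tau\ge0$, and $\psi(r)=r^\beta\log^\tau(1/r)$ near $0$. Then $\mathcal H^\beta(E)>0$ implies $\mathcal H^\psi(P_VE)=\infty$ for almost every $V$, for all Borel $E$, if and only if $\tau>\beta/m$.*

Indeed, $\psi^{-1}(cr^\beta)\asymp r\log^{-\tau/\beta}(1/r)$, so $(*)$ holds exactly when $\tau>\beta/m$. Infinite measure follows by applying (a) with a slightly smaller $\tau$. The case $d=2$ closes the gap described above.

### Method and credit

For Theorem A we follow a Laplace functional of the image measure one generation at a time. The recursion for its parameter is the one familiar from critical branching processes and percolation on trees [Ly]. The use of concentration and nets to treat all parameters at once is modelled on Shmerkin and Suomala [SS].

Concentration is also used in [CSS], after discarding about $\log n$ of the first $n$ generations. For a general gauge those generations may carry almost all of the integral. We therefore prove a one-step estimate whose errors can be summed.

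The construction in Theorem B(b) combines the rotating discs of [MM, JM] with the slowly turning directions of the Kakeya constructions in [Sa, Ke].

## 2. Proof of Theorem A

Put
$$\lambda_k=2^{km}/N_k,\qquad S_n=\sum_{k=0}^n\lambda_k .$$
Then $S_n\asymp I(\delta)$ for $n\ge1$ and $2^{-n-1}<\delta\le2^{-n}$.

Fix $s>1$ and $M\ge1$. Call $f:[0,1]^d\to\mathbb R^m$ *$M$-flat* if $f(0)=0$, $[f]_s\le M$, and there is an $m\times d$ matrix $A$ with
$$|A^Tv|\ge|v|/M\ \text{ for all }v,\qquad \sup_x\|Df(x)-A\|\le\frac1{8\sqrt d\,M}.$$

**Proposition 3.** *Let $(N_k)$ be any sequence satisfying (1) and $2^{ak}\lesssim N_k\lesssim2^{bk}$, where $a>0$ and $s>b/a$. Almost surely there is $C<\infty$ such that $|f(K)^{2^{-n}}|\le C/S_n$ for all $n$ and all $M$-flat $f$.*

In §§2.1–2.3, constants may depend on $d,s,M,a,b$ and the growth constants of $(N_k)$. They never depend on $k$ or $f$.

### 2.1 The functional

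Let $\sigma_k=2^{-k}/(100mM)$ and $D_k(y)=y+[-\sigma_k,\sigma_k]^m$. For a finite measure $\nu$ on $[0,1]^d$ and a Borel map $f$, define
$$h_k[\nu](y)=\frac{\nu(f^{-1}D_k(y))}{(2\sigma_k)^m},\qquad \Psi_k^f(\nu)=\int_{\mathbb R^m}\bigl(1-e^{-h_k[\nu](y)}\bigr)\,dy .$$
Write $\|\cdot\|$ for total variation. The function $1-e^{-t}$ is concave and $1$-Lipschitz on $[0,\infty)$. This gives three properties.

**(P1)** The functional $\Psi_k^f$ is concave, $\Psi_k^f(\nu)\le\|\nu\|$, and $|\Psi_k^f(\nu)-\Psi_k^f(\nu')|\le\|\nu-\nu'\|$.

**(P2)** We have $\Psi_{k+1}^f(\nu)\le\Psi_k^f(\nu)$. Indeed, $h_k[\nu]$ is almost everywhere the average of $2^m$ translates of $h_{k+1}[\nu]$.

**(P3)** If the mass of $f_*\nu$ is moved by distances at most $\varepsilon2^{-k}$, then $\Psi_k^f(\nu)$ changes by $O(\varepsilon\|\nu\|)$. Indeed, this bounds the change of $h_k[\nu]$ in $L^1$.

Let $\mathbb E_k$ denote the average over the possible families $\mathcal K_{k+1}$, with $\mathcal K_k$ and all other parameters held fixed. Let $\mu_k$ be normalized Lebesgue measure on $\bigcup\mathcal K_k$. Then $\mathbb E_k\mu_{k+1}=\mu_k$.

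### 2.2 Uniform concentration

For a probability measure $\pi$ on $[0,1]^d$, let $\pi_Q$ be its image under the natural homothety onto $Q$. Put $\nu_k(\pi)=N_k^{-1}\sum_{Q\in\mathcal K_k}\pi_Q$.

**Lemma 4.** *Almost surely there is $k_1\ge3$ such that*
$$\Psi_k^f(u\nu_{k+1}(\pi))\le\mathbb E_k\Psi_k^f(u\nu_{k+1}(\pi))+uk^{-4}$$
*for all $k\ge k_1$, all $M$-flat $f$, all $\pi$ and all $u>0$.*

*Proof.* There is nothing to prove at deterministic steps. Fix a large $k$ for which step $k$ is random, and condition on $\mathcal K_k$. Put $\varepsilon=k^{-5}$ and
$$X(u,\pi,f)=u^{-1}\Psi_k^f(u\nu_{k+1}(\pi))\in[0,1].$$
This is a function of $N_k$ independent choices. By (P1), changing one choice changes $X$ by at most $2/N_k$. For each fixed triple, with $f$ any Borel map, the bounded differences inequality [Mc] gives
$$\mathbb P(X>\mathbb E_kX+\varepsilon\mid\mathcal K_k)\le\exp(-\varepsilon^2N_k/2).\tag{3}$$
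We now replace $u$, $\pi$ and $f$ in turn by members of finite lists. Each replacement changes $X$ by $O(\varepsilon)$, for every outcome of step $k$.

*The parameter $u$.* Let $h=h_k[\nu_{k+1}(\pi)]$. Then $\int h=1$, $h\lesssim2^{km}$, and $h$ is supported in a fixed bounded set. Thus $X=1-O(\varepsilon)$ for $u\le\varepsilon2^{-km}$, and $X=O(\varepsilon)$ for $u\ge1/\varepsilon$. Also $|u\,\partial_uX|=|\int he^{-uh}-X|\le1$. So $O(k/\varepsilon)$ values of $u$ suffice.

*The measure $\pi$.* Move its mass to the grid $\varepsilon\mathbb Z^d\cap[0,1]^d$. Then round the weights to multiples of $\varepsilon^{d+1}$, keeping total mass $1$. By (P3) and (P1), the error is $O(\varepsilon)$. There are at most $\exp(k^C)$ resulting measures.

*The map $f$.* Let $j=\lceil(k+\log_2(1/\varepsilon))/s\rceil$. For large $k$ we have $j\le k$, so $\mathcal K_j$ is determined by $\mathcal K_k$. On each cube of $\mathcal K_j$, replace $f$ by its Taylor polynomial of degree $\lceil s\rceil-1$ at the centre, with coefficients rounded to multiples of $\varepsilon2^{-k}$. Assign shared boundaries by a fixed rule. The uniform error is $O(\varepsilon2^{-k})$, so (P3) applies. The number of resulting maps is at most $\exp(CkN_j)\le\exp(k^C2^{kb/s})$.

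The probability that the event in (3) occurs for some listed triple is thus at most
$$\exp\bigl(k^C2^{kb/s}-ck^{-10}2^{ak}\bigr).$$
This is summable because $b/s<a$. By Borel–Cantelli, almost surely for all large $k$, every triple satisfies $X\le\mathbb E_kX+O(k^{-5})\le\mathbb E_kX+k^{-4}$. ∎

### 2.3 The gain at a random step

Fix an $M$-flat $f$ and its matrix $A$. Let $g$ be the first row of $A$, and choose signs $\omega_i\in\{\pm1\}$ with $\omega_ig_i=|g_i|$. For a dyadic cube $Q$ with centre $z$ and side $\ell=2^{-k}$, put
$$Q^*=\{x:\ell/4\le\omega_i(x_i-z_i)\le3\ell/8\ \ \forall i\},\qquad Q^-=\{x\in Q:\omega_i(x_i-z_i)\le0\ \ \forall i\}.$$
Thus $Q^-$ is a child of $Q$. The set $Q^*$ is a dyadic cube of level $k+3$, at distance $\ell/8$ from $\partial Q$.

Let $\chi_k$ be the indicator of the union of the cubes $Q^*$ over all dyadic $Q$ of level $k$. Up to a null set, it depends only on the binary digits in places $k+1,k+2,k+3$ of the coordinates. Its mean is $p=8^{-d}$.

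Fix an integer $L\ge3$ with $M\sqrt d\,2^{-L}\le1/(100mM)$.

**Lemma 5.** *Let $Q\subset[0,1]^d$ have level $k$, and suppose that $f(Q^*)$ meets $D_k(y)$. Then $f(Q^-)$ misses $D_k(y)$, and some dyadic cube $Q'\subset Q$ of level $k+L$ satisfies $f(Q')\subset D_k(y)$.*

*Proof.* Choose $x\in Q^*$ with $f(x)\in D_k(y)$. For $x'\in Q^-$,
$$f_1(x)-f_1(x')\ge\frac\ell4\sum_i|g_i|-\frac{|x-x'|}{8\sqrt d\,M}\ge\frac{\ell}{8M}>2\sigma_k .$$
This proves the first claim.

The matrix $A$ has a right inverse $A^+$ of norm at most $M$. On the ball $|v|\le\ell/(50M)$ consider
$$T(v)=v+y-f(x+A^+v).$$
Here $x+A^+v$ stays in the interior of $Q$. The map $T$ is $\frac18$-Lipschitz and $|T(0)|\le\ell/(100M)$, so $T$ has a fixed point in this ball. Hence $f(x'')=y$ for some $x''\in Q$. By the choice of $L$, any cube $Q'\subset Q$ of level $k+L$ containing $x''$ has the required property. ∎

**Lemma 6.** *There is $c_0\in(0,1]$ with the following property. Suppose step $k$ is random. Let $W\ge0$ be a bounded function with average $u$ on every dyadic cube of level $k+L$. If $\lambda_ku\le1$ and $0\le t\le c_0\lambda_ku$, then*
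$$\mathbb E_k\Psi_k^f(W\mu_{k+1})\le\Psi_k^f\bigl((1-t\chi_k)W\mu_k\bigr).$$

*Proof.* Fix $y$. For $Q\in\mathcal K_k$ put
$$Z_Q=h_k[\mathbf 1_QW\mu_{k+1}](y),\qquad z_Q=h_k[\mathbf 1_QW\mu_k](y),\qquad z_Q^*=h_k[\mathbf 1_{Q^*}W\mu_k](y).$$
Given $\mathcal K_k$, the variables $Z_Q$ are independent with means $z_Q$. We claim that
$$\mathbb E_ke^{-Z_Q}\ge e^{-z_Q+tz_Q^*}.\tag{4}$$
Multiplying (4) over $Q$, subtracting from $1$, and integrating in $y$ proves the lemma.

If $z_Q^*=0$, then (4) is Jensen's inequality. Otherwise Lemma 5 applies. It shows that $Z_Q=0$ with probability at least $2^{-d}$, and it gives the first inequality in
$$2^{-dL}\lambda_ku\le z_Q\le(50mM)^m\lambda_ku\le(50mM)^m .$$
Since $e^x-1-x\ge0$ for all real $x$,
$$\mathbb E_ke^{z_Q-Z_Q}\ge1+2^{-d}(e^{z_Q}-1-z_Q)\ge1+2^{-d-1}z_Q^2\ge e^{c_1z_Q^2}.$$
The last step holds for a constant $c_1\in(0,1]$ because $z_Q$ is bounded. Take $c_0=c_12^{-dL}$. Then $c_1z_Q^2\ge tz_Q\ge tz_Q^*$, which proves (4). ∎

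### 2.4 Proof of Proposition 3

Fix a realization and $k_1$ as in Lemma 4. Fix also $n$ and an $M$-flat $f$.

**Step 1: choosing the scales.** At a deterministic step, $\lambda_{k+1}\le\lambda_k/2$ because $m<d$. At a random step, $\lambda_{k+1}=2^m\lambda_k$. Hence
$$S_n\le1+\tfrac12S_n+2^m\sum_{k<n,\ k\text{ random}}\lambda_k .$$
If $S_n\le4+2^{m+2}S_{k_1}$, the desired bound is trivial, with a constant depending on $k_1$. Otherwise the random steps in $[k_1,n]$ contribute at least $2^{-m-2}S_n$ to $S_n$. Among them choose a set $J$, contained in one residue class modulo $L$, with
$$S:=\sum_{k\in J}\lambda_k\ge2^{-m-2}S_n/L .$$
Put $\gamma_k=\lambda_k\mathbf 1_J(k)$ and $\Lambda=1/(pc_0)$.

**Step 2: choosing a terminal level.** Let $q\in[k_1,n]$ maximize
$$G(k)=\Lambda\gamma_k+\sum_{j=k_1}^k(\gamma_j-Sj^{-2}).$$
For $k_1\le k\le q$, set $U_k=\Lambda\gamma_q+\sum_{j=k}^q\gamma_j$. Since $k_1\ge3$, we have $G(q)\ge G(n)\ge S/2$. Together with $G(q)\ge G(k)$, this gives
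$$U_{k_1}\ge S/2,\qquad U_{k+1}\ge\Lambda\gamma_k+S(k+1)^{-2}\quad(k_1\le k<q).\tag{5}$$
In particular $U_q=(\Lambda+1)\gamma_q>0$, so $q\in J$.

Define $u_k=\Lambda/U_k$ and $t_k=c_0\gamma_ku_k$. Then $u_q\lambda_q\ge\frac12$. For $k_1\le k<q$, the identity $U_k=U_{k+1}+\gamma_k$ and (5) give
$$u_k=(1-pt_k)u_{k+1},\qquad\gamma_ku_{k+1}\le1,\qquad t_k\le c_0\gamma_ku_{k+1}\le1.\tag{6}$$

**Step 3: iteration.** For $k_1\le k\le q$ let
$$W_k=u_q\prod_{j=k}^{q-1}(1-t_j\chi_j)\ge0 .$$
The nonconstant factors have $j\in J$, so they depend on disjoint sets of digits. Thus $W_k$ is $2^{-k}\mathbb Z^d$-periodic, and its mean is $u_k$ by (6).

If $k\in J$ and $k<q$, then $W_{k+1}$ is $2^{-k-L}\mathbb Z^d$-periodic. By (6), Lemma 6 applies and gives
$$\mathbb E_k\Psi_k^f(W_{k+1}\mu_{k+1})\le\Psi_k^f(W_k\mu_k).\tag{7}$$
If $k\notin J$, then $W_k=W_{k+1}$, and (7) follows from concavity.

By periodicity, $W_{k+1}\mu_{k+1}=u_{k+1}\nu_{k+1}(\pi)$ for some probability measure $\pi$. So (P2), Lemma 4 and (7) yield
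$$\Psi_{k+1}^f(W_{k+1}\mu_{k+1})\le\Psi_k^f(W_k\mu_k)+u_{k+1}k^{-4}.$$
Summing, and using (P1) and (5), we get
$$\Psi_q^f(u_q\mu_q)\le u_{k_1}+\sum_{k=k_1}^{q-1}\frac{u_{k+1}}{k^4}\le\frac\Lambda S\Bigl(2+\sum_{k\ge3}\frac{(k+1)^2}{k^4}\Bigr)\lesssim\frac1{S_n}.\tag{8}$$

**Step 4: covering the image.** Let $Y$ be a maximal $2^{-q}$-separated subset of the images under $f$ of the centres of the cubes of $\mathcal K_q$. Since $q\le n$, the balls of radius $C2^{-q}$ about the points of $Y$ cover $f(K)^{2^{-n}}$.

If $z$ is such a centre and $|y-f(z)|\le\sigma_q/2$, then $f^{-1}D_q(y)$ contains $B(z,\sigma_q/(2M))$. Hence $h_q[u_q\mu_q](y)\gtrsim u_q\lambda_q\ge\frac12$. The balls of radius $\sigma_q/2$ about the points of $Y$ are disjoint, so
$$|f(K)^{2^{-n}}|\lesssim2^{-qm}\,\#Y\lesssim\Psi_q^f(u_q\mu_q).$$
Now (8) completes the proof. ∎

### 2.5 Deduction of Theorem A

For $R\in\mathcal K_j$, let $K_R$ be the limit set of the descendants of $R$. Conditionally on $R\in\mathcal K_j$, the rescaled set $K_R$ is a random set of the same kind, with sequence $(N_{j+k}/N_j)_k$. The corresponding numbers $\lambda_k$ are $\lambda_{j+k}/\lambda_j$.

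Thus, when $r^b\lesssim\varphi(r)\lesssim r^a$ and $s>b/a$, almost surely Proposition 3 holds for all these countably many sets and all integers $M$. If $R=z+[0,2^{-j}]^d$, put
$$f_R(x)=2^j\bigl(f(z+2^{-j}x)-f(z)\bigr).$$
This rescaling does not increase $[\,\cdot\,]_s$.

**Part (b).** We may assume that $M$ is an integer. Since $Df$ is Hölder, there is $j=j(d,s,M)$ such that $f_R$ is $M$-flat for all $f\in\mathcal S(s,M)$ and $R\in\mathcal K_j$. Summing over these finitely many cubes gives, for $n\ge j$,
$$|f(K)^{2^{-n}}|\le C\Big/\sum_{k=j}^n\lambda_k\le C'/S_n .$$
The values $n<j$ are absorbed in the constant. This proves (b).

**Part (a).** If $\sup_k\lambda_k=\infty$, then $\mathcal H^m(K)=0$, so all locally Lipschitz images of $K$ in $\mathbb R^m$ are null. Otherwise $\varphi(r)\lesssim r^m$, and the discussion above applies with $a=m$. Note that $\sum_k\lambda_k=\infty$.

Suppose $x\in K\cap U$ and $Df(x)$ has rank $m$. Then $x\in K_R$ for some construction cube $R\subset U$ such that $f_R$ is $M$-flat for some integer $M$. Proposition 3 gives $|f(K_R)|=0$. There are countably many cubes, so the set of all such $x$ has null image.

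Now let $F$ be a compact subset of $K\cap U$ on which $Df$ has rank less than $m$. Put $\alpha=\min(1,s-1)$. If $k$ is large and $Q\in\mathcal K_k$ meets $F$, then $f(Q)$ has diameter $O(2^{-k})$ and lies within $O(2^{-k(1+\alpha)})$ of an affine hyperplane. Therefore
$$|f(F)|\lesssim N_k2^{-k(m+\alpha)}=2^{-k\alpha}/\lambda_k .$$
The right side has lower limit $0$, because $\sum_k\lambda_k=\infty$. Countably many such sets $F$ cover the remaining points of $K\cap U$. ∎

## 3. Proof of Theorem B(a)

Let $\mu$ be a probability measure with compact support in $E$ and $\mu(B(x,r))\lesssim\varphi(r)$. Identify each $V$ isometrically with $\mathbb R^m$, measurably in $V$, and put $\nu_V=(P_V)_*\mu$. Let $Q_n(y)$ be the half-open dyadic cube of level $n$ containing $y$. Define
$$H_n(y)=2^{nm}\nu_V(Q_n(y)),\qquad T_n=2^{nm}\psi(2^{-n}).$$
The sequence $T_n$ is nondecreasing. We will prove that, for all large $t$,
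$$\int\nu_V\Bigl\{\sup_nH_n/T_n>4t\Bigr\}\,dV\lesssim\frac1t.\tag{9}$$

This suffices. It implies that for almost every $V$ there are $t<\infty$ and a set $F\subset P_VE$ with $\nu_V(F)>0$ on which $\sup_nH_n/T_n\le4t$. Then $\nu_V(F\cap Q)\le4t\,\psi(2^{-n})$ for every dyadic cube $Q$ of level $n$. The mass distribution principle gives $\mathcal H^\psi(F)>0$.

**Reduction to sparse scales.** For every integer $j\ge0$ and every $v>0$,
$$\nu_V\Bigl\{\max_{n\le j}H_n>2v\Bigr\}\le2\nu_V\{H_j>v\}.\tag{10}$$
To see this, write the set on the left as a disjoint union of dyadic cubes $Q$ of level at most $j$ with $\nu_V(Q)>2v|Q|$. For each of them, $\nu_V(Q\cap\{H_j\le v\})\le v|Q|<\nu_V(Q)/2$. Summing gives (10).

Fix $N$. Divide $\{0,\dots,N\}$ into maximal intervals on which $\lfloor\log_2T_n\rfloor$ is constant, and let $J$ be the set of their right endpoints. By (10),
$$\nu_V\Bigl\{\max_{n\le N}H_n/T_n>4t\Bigr\}\le2\sum_{j\in J}\nu_V\{H_j>tT_j\}.\tag{11}$$

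**Removing nearby pairs.** Take $c$ as in $(*)$, and define $r_j$ by $c\varphi(r_j)=\psi(2^{-j})$. For each $x$,
$$\nu_V(Q_j(P_Vx))\le\mu(B(x,r_j))+\mu\bigl\{x':|x-x'|>r_j,\ |P_V(x-x')|\le\sqrt m\,2^{-j}\bigr\}.$$
The first term is at most $C_0\psi(2^{-j})$, with $C_0$ independent of $x$ and $j$. By (2), the mean over $V$ of the second term is at most
$$C2^{-jm}\int_{|x-x'|>r_j}\frac{d\mu(x')}{|x-x'|^m}\lesssim2^{-jm}\int_{r_j}^\infty\frac{\min(1,\varphi(r))}{r^{m+1}}\,dr .$$
For $t\ge2C_0$, Markov's inequality and integration in $x$ therefore give
$$\int\nu_V\{H_j>tT_j\}\,dV\lesssim\frac1{tT_j}\int_{r_j}^\infty\frac{\min(1,\varphi(r))}{r^{m+1}}\,dr.\tag{12}$$

**Summation.** Put $\delta(r)=\psi^{-1}(c\varphi(r))$. If $r_j<r$, then $2^{-j}<\delta(r)$, and hence $T_j\ge c\varphi(r)/\delta(r)^m$. The numbers $T_j$, $j\in J$, lie in distinct dyadic ranges. Consequently
$$\sum_{j\in J:\ r_j<r}\frac1{T_j}\le4\min\Bigl\{\frac{\delta(r)^m}{c\varphi(r)},\frac1{T_0}\Bigr\}.$$
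The sum of (12) over $j\in J$ is thus at most
$$\frac Ct\Bigl(1+\int_0^1\frac{\delta(r)^m}{r^{m+1}}\,dr\Bigr).$$
This is $O(1/t)$ by $(*)$, uniformly in $N$. Letting $N\to\infty$ in (11) proves (9). ∎

## 4. Proof of Theorem B(b)

### 4.1 Radii and cardinalities

We choose radii $1=\rho_0>\rho_1>\cdots\to0$ and powers of two $1=n_0<n_1<\cdots$, with $n_k\asymp1/\varphi(\rho_k)$. Each step $k$ will be assigned one of two types:

* *binary*, where $n_{k+1}=2n_k$ and $\rho_{k+1}\le\rho_k/2$;
* *spreading*, where $n_{k+1}/n_k\le\bigl(\rho_k/(4d\rho_{k+1})\bigr)^d$.

Let $k^*$ be the first spreading step at or after $k$. If there is none, put $k^*=\infty$ and $\rho_\infty=0$. For $c>0$ define
$$\delta_k(c)=\psi^{-1}(c/n_k),\qquad \Delta_k(c)=\begin{cases}\delta_k(c)/\rho_k&\text{if }\rho_{k^*}\le\delta_k(c),\\0&\text{otherwise.}\end{cases}$$

**Lemma 7.** *These data can be chosen so that $\sum_k\Delta_k(c)^m=\infty$ for every $c>0$.*

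*Proof.* **Case 1: $\varphi(r)/r$ is nonincreasing.** Take $\rho_k=\varphi^{-1}(2^{-k})$ and $n_k=2^k$. Then $\rho_{k+1}\le\rho_k/2$, so we may declare all steps binary. We have
$$\int_{\rho_{k+1}}^{\rho_k}\frac{\psi^{-1}(c\varphi(r)/2)^m}{r^{m+1}}\,dr\le\Delta_{k+1}(c)^m .$$
The sum diverges because $(*)$ fails.

**Case 2: $\varphi(r)/r$ is nondecreasing.** For $l\ge0$, let $a_l=2^{l+i(l)}$ be the largest power of two not exceeding $1/\varphi(2^{-l})$. Then $i(0)=0$ and $i$ is nondecreasing. Since $\varphi(r)/r^d$ is nonincreasing, $a_{l'}/a_l\le2^{1+d(l'-l)}$ for $l\le l'$.

Fix an integer $L'$ with $2^{(d-1)L'}\ge2(4d)^d$. Retain the index $l$ if $l=0$, or if $l\ge L'$ and $i(l-L')=i(l)$.

Fix $c>0$ and put $\varepsilon_l=2^l\psi^{-1}(c/a_l)$. The failure of $(*)$ gives $\sum_l\varepsilon_l^m=\infty$. Since $\psi^{-1}(t)/t$ is nondecreasing,
$$\varepsilon_l\le\psi^{-1}(c)\,2^{-i(l)}.\tag{13}$$
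For each value of $i$, at most $L'$ indices are not retained. By (13), these indices contribute a finite amount to $\sum\varepsilon_l^m$. In particular, infinitely many indices are retained. List them as $0=l_0<l_1<\cdots$, and set $\rho_k=2^{-l_k}$ and $n_k=a_{l_k}$.

If $k\ge1$ and $i(l_{k+1})=i(l_k)$, then $l_{k+1}=l_k+1$, and we declare step $k$ binary. In all other cases $l_{k+1}-L'\ge l_k$, so
$$\frac{n_{k+1}}{n_k}=2^{L'}\frac{a_{l_{k+1}-L'}}{a_{l_k}}\le2^{1-(d-1)L'}\Bigl(\frac{\rho_k}{\rho_{k+1}}\Bigr)^d,$$
and we may declare step $k$ spreading.

For every $k$, either $\Delta_k(c)=\varepsilon_{l_k}$ or $\Delta_k(c)=0$. Suppose that $k\ge1$ and $\Delta_k(c)=0$. Then $k^*<\infty$, the index $l_{k^*}$ is the last one at which $i$ takes the value $i(l_k)$, and $\varepsilon_{l_k}<2^{-(l_{k^*}-l_k)}$. By (13), the total contribution of these indices to $\sum\varepsilon_l^m$ is at most a constant times
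$$\sum_{i,j\ge0}\min(2^{-i},2^{-j})^m<\infty .$$
The remaining indices therefore give a divergent sum. ∎

### 4.2 The construction

Divide the nonnegative integers into consecutive finite blocks, ending the $i$-th block as soon as the sum of $\Delta_k(1/i)^m$ over it reaches $1$. Put $c_k=1/i$ on that block, and write $\delta_k=\delta_k(c_k)$ and $\Delta_k=\Delta_k(c_k)$. Then
$$c_k\downarrow0,\qquad\sum_k\Delta_k^m=\infty,\qquad\Delta_k\rho_k\le\delta_k,\qquad\delta_{k+1}\le\delta_k/2.\tag{14}$$
The last inequality uses $n_{k+1}\ge2n_k$ and the monotonicity of $\psi^{-1}(t)/t$.

Let $\Gamma$ be a $1$-periodic, $\frac1m$-Hölder map from $\mathbb R$ onto the unit sphere of $\mathbb R^{m+1}\subset\mathbb R^d$. For $m=1$, take $\Gamma(t)=(\cos2\pi t,\sin2\pi t)$. In general, compose the Hilbert curve with a Lipschitz map of $[0,1]^m$ onto the sphere, and traverse it back and forth. Put
$$\tau_k=\sum_{j<k}\Delta_j^m,\qquad e_k=\Gamma(\tau_k).$$
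Then $|e_{k+1}-e_k|\lesssim\Delta_k$.

Start with the closed unit ball. At step $k$, replace each ball $B(z,\rho_k)$ by $n_{k+1}/n_k$ closed balls of radius $\rho_{k+1}$, as follows.

* At a binary step, use the centres $z\pm(\rho_k-\rho_{k+1})e_k$.
* At a spreading step, let $g_k=\lceil(n_{k+1}/n_k)^{1/d}\rceil$. Divide the cube with centre $z$ and side $\rho_k/d$ into $g_k^d$ equal cubes. Their side is at least $2\rho_{k+1}$. Use the centres of the first $n_{k+1}/n_k$ of them, in lexicographic order.

In both cases the new balls lie in their parent and have disjoint interiors. Let $E$ be the limit set. Let $\mu$ be the natural measure, which assigns mass $1/n_k$ to the part of $E$ descending from each ball of generation $k$.

### 4.3 The measure of $E$

Let $B$ be a ball of radius $r\in[\rho_{k+1},\rho_k]$. It meets $O(1)$ balls of generation $k$.

If step $k$ is binary, then $\mu(B)\lesssim1/n_{k+1}\lesssim\varphi(r)$. If step $k$ is spreading, then $B$ meets $O(1+(g_kr/\rho_k)^d)$ balls of generation $k+1$. Hence
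$$\mu(B)\lesssim\varphi(\rho_{k+1})+(r/\rho_k)^d\varphi(\rho_k)\le2\varphi(r).$$
Thus $\mathcal H^\varphi(E)>0$. The natural covers give $\mathcal H^\varphi(E)<\infty$.

### 4.4 The projections of $E$

Fix any $V$. The kernel of $P_V$ contains a unit vector $e\in\mathbb R^{m+1}$. We have $e=\Gamma(t)$ for arbitrarily large $t$, and $\tau_k\to\infty$. So for infinitely many $k$, the interval $[\tau_k,\tau_{k+1})$ contains such a $t$.

Fix one of these $k$. Then $\Delta_k>0$, and therefore $\rho_{k^*}\le\delta_k$. Also $|e_k-e|\lesssim\Delta_k$, so
$$|P_Ve_j|\le|e_j-e|\lesssim\sum_{i=k}^j\Delta_i\qquad(j\ge k).$$
A point $x\in E$ descending from $B(z,\rho_k)$ has the form
$$x=z+\sum_{k\le j<k^*}\pm(\rho_j-\rho_{j+1})e_j+w,\qquad|w|\le\rho_{k^*}\le\delta_k .$$
Interchanging the sums and using (14), we obtain
$$|P_V(x-z)|\lesssim\delta_k+\sum_{i\ge k}\Delta_i\rho_i\lesssim\delta_k .$$
Thus $P_VE$ is covered by $n_k$ sets of diameter at most $C\delta_k$, where $C\ge1$ is independent of $k$. Since $\psi(r)/r$ is nonincreasing,
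$$n_k\psi(C\delta_k)\le Cn_k\psi(\delta_k)=Cc_k .$$
Letting $k\to\infty$ through these indices gives $\mathcal H^\psi(P_VE)=0$. ∎

## References

[BFVZ] V. Beresnevich, K. Falconer, S. Velani, A. Zafeiropoulos, *Marstrand's theorem revisited: projecting sets of dimension zero*, with an appendix by D. Simmons, H. Yu and A. Zafeiropoulos, arXiv:1703.08554.

[Ca] L. Carleson, *Selected Problems on Exceptional Sets*, Van Nostrand, 1967.

[CDD] A. Chang, D. Dąbrowski, G. Del Nin, *Favard length of non-homogeneous random disc-like Cantor sets*, arXiv:2609.33557.

[CSS] A. Chang, P. Shmerkin, V. Suomala, *Sharp Favard length of random Cantor sets*, arXiv:2512.17753.

[JM] H. Joyce, P. Mörters, *A set with finite curvature and projections of zero length*, J. Math. Anal. Appl. 247 (2000).

[JMMR] K. Jia, L. Mangiapanello, C. Marshall, V. Risner, *Nearly sharp uniform projection bounds and superlinear Vitushkin inequalities for deterministic self-similar sets*, arXiv:2610.22908.

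[Ke] U. Keich, *On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\mathbb R^2$*, Bull. London Math. Soc. 31 (1999).

[Ly] R. Lyons, *Random walks, capacity and percolation on trees*, Ann. Probab. 20 (1992).

[M1] P. Mattila, *Orthogonal projections, Riesz capacities, and Minkowski content*, Indiana Univ. Math. J. 39 (1990).

[M2] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[Mc] C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics, Cambridge University Press, 1989.

[MM] M. A. Martín, P. Mattila, *$k$-dimensional regularity classifications for $s$-fractals*, Trans. Amer. Math. Soc. 305 (1988).

[PS] Y. Peres, B. Solomyak, *The sharp Hausdorff measure condition for length of projections*, Proc. Amer. Math. Soc. 133 (2005); arXiv:math/0406375.

[Sa] E. Sawyer, *Families of plane curves having translates in a set of measure zero*, Mathematika 34 (1987).

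[SS] P. Shmerkin, V. Suomala, *Spatially independent martingales, intersections, and applications*, Mem. Amer. Math. Soc. 251 (2018).
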